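\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[numbers]{natbib}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\okra}[1]{\left( #1 \right)}
\newcommand{\kwad}[1]{\left[ #1 \right]}
\newcommand{\klam}[1]{\left\{ #1 \right\}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\sred}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment*{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}

\title{Maximal Repetition and the Birthday Paradox\\ for Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\pagestyle{empty}
\begin{titlepage}
\maketitle

\begin{abstract}
  A sample of length $n$ from a stationary ergodic process with
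  entropy rate $h$ contains a repeat of length about $(\log n)/h$, by
  the Ornstein-Weiss theorem. For rapidly mixing processes, the
  birthday paradox doubles this bound. We show that in general the
  factor is governed by the Hilberg exponent $\beta\in[0,1]$, which
  measures the power-law growth of mutual information between adjacent
  blocks. For every stationary ergodic process over a finite alphabet
  with $h>0$, the maximal repetition is almost surely at least
  $(2-\beta-o(1))(\log n)/h$. Thus a source that avoids repeating
  itself must have a positive Hilberg exponent. The full factor $2$
  holds also for all weak Bernoulli processes, with no condition on the
  mixing rate. Conversely, we prove that this bound is the only
  constraint between $h>0$, $\beta$, and a law $A(\log n)^\alpha$ for
  the maximal repetition. In particular, the law with $\alpha\approx 3$
  observed for natural language is compatible with every positive
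  entropy rate and every Hilberg exponent. Our examples also show that
  unconditional R\'enyi entropies of order $\gamma>1$ cannot be
  substituted into either of D\k{e}bowski's two bounds for the maximal
  repetition.
  \\[1em]
  \textbf{Keywords}: maximal repetition, birthday paradox, entropy
  rate, Hilberg exponent, weak Bernoulli processes, R\'enyi entropies
\end{abstract}

\end{titlepage}
\pagestyle{plain}

\section{Motivation and main results}
\label{secIntroduction}

For a string $x_1^n=(x_1,\ldots,x_n)$, consider the length of the
longest block that occurs in it at two different, possibly overlapping,
places,
\begin{align}
  L(x_1^n):=\max\klam{k: x_{i+1}^{i+k}=x_{j+1}^{j+k} \text{ for some }
    0\le i<j\le n-k}.
\end{align}
This statistic is called the maximal repetition. We ask how $L(X_1^n)$
can grow for a stationary ergodic process $(X_i)_{i=-\infty}^\infty$
over a finite alphabet $\mathbb{X}$, given how much information the
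process produces and how much it remembers.

Production of information is measured by the block entropy and the
entropy rate,
\begin{align}
  H(n):=\sred\kwad{-\log P(X_1^n)},
  \qquad
  h:=\lim_{n\rightarrow\infty}\frac{H(n)}{n},
\end{align}
where logarithms are natural. Memory is measured by the mutual
information between a block and its past, and by its exponent of growth,
\begin{align}
  \label{Beta}
  I(n):=I(X_{-\infty}^0;X_1^n)=H(n)-hn,
  \qquad
  \beta:=\limsup_{n\rightarrow\infty}\frac{\log(1+I(n))}{\log n}.
\end{align}
The function $I(n)$ is nondecreasing, and $\beta\in[0,1]$ is known as
the Hilberg exponent \cite{Debowski15d}. The mutual information
$I'(n)=2H(n)-H(2n)$ between two adjacent blocks has the same exponent,
since $I'(n)\le I(n)=\sum_{j\ge 0}2^{-j-1}I'(2^jn)$.

All three quantities have been estimated for natural language.
Compression experiments suggest that $h>0$ and $0<\beta<1$
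\cite{TakahiraOthers16}, which is a relaxed form of a hypothesis of
Hilberg \cite{Hilberg90}. For the maximal repetition, D\k{e}bowski
\cite{Debowski15f} found the law
\begin{align}
  \label{Law}
  L(x_1^n)\approx A(\log n)^\alpha
\end{align}
with $\alpha\approx 3$. In \cite{Debowski18}, the starting point of the
present paper, he asked what such a law reveals about the source, and he
proved two almost sure bounds. If $H(k)=O(k^\theta)$ then $L(X_1^n)$
eventually exceeds $(\log n)^\alpha$ for each $\alpha<1/\theta$. If a
R\'enyi entropy of $X_1^k$ conditioned on a long past is at least of
order $k^\theta$ then $L(X_1^n)=O((\log n)^{1/\theta})$. He left open
whether both bounds hold with the unconditional R\'enyi entropy
\begin{align}
  H_\gamma(k):=\frac{1}{1-\gamma}\log\sum_{x_1^k}P(X_1^k=x_1^k)^\gamma,
  \qquad \gamma>1.
\end{align}
As usual, we put $H_1(k):=H(k)$ and
$H_\infty(k):=-\log\max_{x_1^k}P(X_1^k=x_1^k)$.

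For $h>0$, the known lower bounds are of two kinds. The first kind needs
only ergodicity. Ornstein and Weiss \cite{OrnsteinWeiss93} proved that
the recurrence time $R_k:=\inf\klam{i\ge 1:X_{i+1}^{i+k}=X_1^k}$
satisfies $k^{-1}\log R_k\rightarrow h$ almost surely. As noted by
Shields \cite{Shields92}, this yields
\begin{align}
  \label{OW}
  \liminf_{n\rightarrow\infty}\frac{L(X_1^n)}{\log n}\ge\frac{1}{h}
  \text{ a.s.}
\end{align}
Here one waits for the return of a single block. Bounds of the second
kind exploit all pairs of blocks, as in the birthday paradox. They
replace $1/h$ with $2/h_2\ge 2/h$, where $h_2:=\lim_k H_2(k)/k$. Such
results go back to the IID case \cite{ArratiaWaterman85}. They have been
obtained for processes with square summable $\psi$-mixing coefficients
\cite{Szpankowski93}, for Gibbs measures
\cite{ColletGiardinaRedig09,Zhao23}, and recently under exponential
$\phi$-mixing or polynomial $\psi$-mixing \cite{Shaabanian26}; see also
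\cite{BarrosLiaoRousseau19} for two independent samples and
\cite{Debowski23} for a min-entropy bound under summable $\phi$-mixing.
These arguments estimate a second moment and require quantitative
mixing. To our knowledge, nothing better than (\ref{OW}) has been
available for general processes with long memory, or even for all weak
Bernoulli processes.

Our main result is a birthday bound for all ergodic processes.
\begin{theorem}
  \label{theoMain}
  For a stationary ergodic process over a finite alphabet, with entropy
  rate $h>0$ and Hilberg exponent $\beta$,
  \begin{align}
    \label{Main}
    \liminf_{n\rightarrow\infty}\frac{L(X_1^n)}{\log n}
    \ge\frac{2-\beta}{h}
    \text{ a.s.}
  \end{align}
\end{theorem}
The constant has a simple interpretation. Among $n$ independent draws
from $e^{hk}$ typical blocks there are about $n^2e^{-hk}$ coincidences.
A process can suppress them, but it has to spend about one unit of mutual
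information on each. The budget $n^\beta$ is exhausted at
$k=(2-\beta)(\log n)/h$.

Read backwards, Theorem \ref{theoMain} gives a mechanism for Hilberg's
law. Power-law mutual information has been explained by the persistent
repetition of facts \cite{Debowski11}. We see that it is also forced by
the avoidance of repetition: if the lower limit in (\ref{Main}) equals
$A<2/h$ then $\beta\ge 2-Ah>0$.

A process is weak Bernoulli, or absolutely regular, if the total
variation distance between the law of $(X_{-\infty}^0,X_{d+1}^\infty)$
and the product of its two marginals tends to zero as
$d\rightarrow\infty$. For this class we obtain the full factor $2$,
whatever the mixing rate and whatever the value of $\beta$.
\begin{theorem}
  \label{theoWB}
  For a stationary weak Bernoulli process over a finite alphabet, with
  entropy rate $h>0$,
  \begin{align}
    \liminf_{n\rightarrow\infty}\frac{L(X_1^n)}{\log n}\ge\frac{2}{h}
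    \text{ a.s.}
  \end{align}
\end{theorem}

Both theorems follow from a statement about the number of repeats. Let
$g(k|x_1^n)$ be the number of positions $0\le j\le n-k$ such that
$x_{j+1}^{j+k}=x_{i+1}^{i+k}$ for some $0\le i<j$. Thus
$n-k+1-g(k|x_1^n)$ is the subword complexity of $x_1^n$. Introduce also
the pointwise mutual information
\begin{align}
  J_m:=\log\frac{P(X_1^m|X_{-\infty}^0)}{P(X_1^m)},
  \qquad \sred J_m=I(m).
\end{align}
\begin{theorem}
  \label{theoCount}
  Consider a stationary ergodic process over a finite alphabet, with
  entropy rate $h>0$. Suppose that for some $b\in(0,1)$,
  \begin{align}
    \label{CondJ}
    P\okra{J_m\le m^b \text{ for all sufficiently large } m}>0.
  \end{align}
  If $h/(2-b)<\rho\le h$ and $n_k:=\floor{e^{\rho k}}$ then
  \begin{align}
    \label{Count}
    \liminf_{k\rightarrow\infty}\frac{1}{k}\log g(k|X_1^{n_k})
    \ge 2\rho-h
    \text{ a.s.}
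  \end{align}
\end{theorem}
So the process has, up to a subexponential factor, at least the
$n^2e^{-hk}$ repeats of a uniform IID source. Unlike the maximal
repetition, this count is insensitive to a few very long repeats. Since
$\sred g(k|X_1^n)\le nP(R_k\le n)$, we also obtain a bound for early
returns, $P(R_k\le e^{\rho k})\ge e^{-(h-\rho)k-o(k)}$, in the same range
of $\rho$.

We turn to the converse. The constant in Theorem \ref{theoMain} is
attained for every $\beta$, by processes isomorphic to a Bernoulli shift.
\begin{theorem}
  \label{theoSharp}
  For each integer $q\ge 2$ and each $\beta\in[0,1]$, the uniform IID
  process over $q$ symbols has an invertible stationary coding
  $(X_i)_{i=-\infty}^\infty$ over $q^2$ symbols, with entropy rate
  $h=\log q$ and Hilberg exponent $\beta$, such that $H_\infty(k)\ge hk$
  for all $k$ and
  \begin{align}
    \lim_{n\rightarrow\infty}\frac{L(X_1^n)}{\log n}=\frac{2-\beta}{h}
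    \text{ a.s.}
  \end{align}
\end{theorem}
Stationary codings of IID processes are very weak Bernoulli
\cite{Shields96}, so Theorem \ref{theoWB} does not extend to that class.
The next theorem lists all laws of form (\ref{Law}) that can occur at a
positive entropy rate.
\begin{theorem}
  \label{theoRange}
  Let $h,A,\alpha>0$ and $\beta\in[0,1]$. A stationary ergodic process
  over a finite alphabet with entropy rate $h$, Hilberg exponent
  $\beta$, and
  \begin{align}
    \label{Range}
    \lim_{n\rightarrow\infty}\frac{L(X_1^n)}{(\log n)^\alpha}=A
    \text{ a.s.}
  \end{align}
  exists if and only if either $\alpha>1$, or $\alpha=1$ and
  $A\ge(2-\beta)/h$. The process can then be chosen so that
  $H_\gamma(k)/k\rightarrow h$ for all $\gamma\in[1,\infty]$.
\end{theorem}
In particular, the three empirical properties of natural language
mentioned above can hold together, and law (\ref{Law}) with $\alpha>1$
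says nothing about the values of $h>0$ and $\beta$. The last claim of
Theorem \ref{theoRange} shows that the upper bound of \cite{Debowski18}
fails for unconditional R\'enyi entropies. The lower bound fails as
well, because of burstiness, as was anticipated in \cite{Debowski23}.
The same simple example shows that $h$ cannot be replaced with $h_2$ in
Theorem \ref{theoWB}.
\begin{theorem}
  \label{theoBursts}
  There is a stationary weak Bernoulli process over three symbols such
  that $H_\gamma(k)=O(\log k)$ for each $\gamma>1$, whereas
  $L(X_1^n)=O(\log n)$ almost surely.
\end{theorem}

Let us comment on the proofs and their sources. To prove Theorem
\ref{theoCount}, we select many long windows in the sample. If their
vocabularies are almost disjoint then resampling encloses them in
disjoint sets of blocks, which carry little information about the
windows. One of these sets is small, so some window can be compressed
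below the entropy rate. The idea of covering a random set by a union of
samples comes from the work of Babai, Frankl, and Simon on set
disjointness \cite{BabaiFranklSimon86}. The closest analogue of our
trade-off is due to Bottesch, Gavinsky, and Klauck
\cite{BotteschGavinskyKlauck15}, see also \cite{HunterOthers26}. They
showed that the communication complexity of disjointness for subsets of
an $N$-element set, over distributions with mutual information at most
$I$, is of order $\sqrt{N(I+1)}$. Counting strings that are built up
from a small collection of blocks is a technique of Ornstein and Weiss,
see \cite{Shields96}. Domination of selected windows by a product
measure was used for waiting times by Marton and Shields
\cite{MartonShields95}. A different restriction on how positive entropy
processes can avoid returns, at times of order $1/P(X_1^k)$, was found
by Downarowicz and Lacroix \cite{DownarowiczLacroix11}. Finally, Beck
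\cite{Beck84} used the local lemma to construct a binary sequence whose
long equal blocks are exponentially far apart. Theorem \ref{theoSharp}
needs another construction, since we have to control the entropy rate
and the mutual information exactly.

Section \ref{secLower} proves Theorems \ref{theoMain}--\ref{theoCount}.
Section \ref{secSharp} constructs the process of Theorem
\ref{theoSharp}, and Section \ref{secRange} proves Theorems
\ref{theoRange} and \ref{theoBursts}.

\section{Proofs of Theorems \ref{theoMain}--\ref{theoCount}}
\label{secLower}

The core of the argument is a birthday inequality for independent random
sets. It assumes no independence between the elements of one set. We
only require that the set is unlikely to be almost contained in any
fixed small set. Below, $D$ denotes the Kullback-Leibler divergence and
$P_W$ denotes the law of $W$.
\begin{lemma}
  \label{lemBirthday}
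  Let $\mu$ be a probability distribution on a finite set $\mathcal{W}$
  and let $\mathcal{W}_0\subset\mathcal{W}$. To each $w\in\mathcal{W}$
  assign a subset $S(w)$ of a set $G$, where $\card G\le N$. Let
  integers $r\ge 2$, $t\ge 1$ and reals $s,M>0$, $\Delta\ge 0$ satisfy
  \begin{align}
    \label{CondParam}
    N/t+rt\Delta\le s/4.
  \end{align}
  Suppose that for every $C\subset G$ with $\card C\le 2N/r$,
  \begin{align}
    \label{CondSpread}
    \mu\klam{w\in\mathcal{W}_0:\card(S(w)\setminus C)\le s}\le e^{-M}.
  \end{align}
  Let $\mathcal{A}$ be the set of $(w_1,\ldots,w_r)\in\mathcal{W}_0^r$
  such that $\card(S(w_i)\cap S(w_j))\le\Delta$ for all $i\neq j$. Then
  the product measure $\mu^r$ satisfies
  \begin{align}
    \mu^r(\mathcal{A})\le\exp\okra{-\frac{M/4-\log 2}{rt+1}}.
  \end{align}
\end{lemma}
\begin{proof}
  We may assume that $K:=-\log\mu^r(\mathcal{A})$ is finite. Let
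  $W=(W_1,\ldots,W_r)$ have the law $\mu^r(\cdot|\mathcal{A})$ and write
  $W_{-i}:=(W_j)_{j\neq i}$. For each $i$,
  \begin{align}
    \label{Decomposition}
    K=D(P_W\|\mu^r)
    =I(W_i;W_{-i})+D(P_{W_i}\|\mu)+D(P_{W_{-i}}\|\mu^{r-1}),
  \end{align}
  so each of the three terms is at most $K$.

  Given $W$, draw conditionally independent variables $W_{i,l}$, for
  $1\le i\le r$ and $1\le l\le t$, where $W_{i,l}$ has the law
  $P(W_i=\cdot\,|W_{-i})$. Denote the whole collection by $Z$. By
  conditional independence and (\ref{Decomposition}),
  \begin{align}
    \label{InfoZ}
    I(W;Z)\le\sum_{i,l}I(W;W_{i,l})=t\sum_i I(W_{-i};W_i)\le rtK.
  \end{align}
  The following sets are functions of $Z$:
  \begin{align}
    B_i:=\bigcup_{l=1}^t S(W_{i,l}),
    \qquad
    C_i:=B_i\setminus\bigcup_{j\neq i}B_j.
  \end{align}

  We claim that $C_i$ covers most of $S(W_i)$. Given $W_{-i}$, the
  $t+1$ sets $S(W_i)$, $S(W_{i,1}),\ldots,S(W_{i,t})$ are IID. Remove
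  from each of them the union of the others. The remainders are disjoint
  and have the same expected size, whence
  $\sred\card(S(W_i)\setminus B_i)\le N/(t+1)$. Next, replacing $W_j$
  with $W_{j,l}$ does not change the law of $W$, so the new tuple lies in
  $\mathcal{A}$ almost surely. Hence
  $\card(S(W_i)\cap B_j)\le t\Delta$ for $j\neq i$. By
  (\ref{CondParam}), for every $i$,
  \begin{align}
    \label{Cover}
    \sred\card(S(W_i)\setminus C_i)\le N/t+rt\Delta\le s/4.
  \end{align}

  The sets $C_1,\ldots,C_r$ are disjoint, so we can fix an $i$ with
  $\sred\card C_i\le N/r$. By (\ref{Cover}) and the Markov inequality,
  the event
  \begin{align}
    W_i\in\mathcal{W}_0,\qquad \card C_i\le 2N/r,\qquad
    \card(S(W_i)\setminus C_i)\le s
  \end{align}
  has probability at least $1-1/2-1/4=1/4$ under the joint law of
  $(W_i,Z)$. Under $\mu\times P_Z$, its probability is at most $e^{-M}$
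  by (\ref{CondSpread}). The data processing inequality, combined with
  (\ref{Decomposition}) and (\ref{InfoZ}), now gives
  \begin{align}
    M/4-\log 2&\le D(P_{(W_i,Z)}\|\mu\times P_Z)
    \nonumber\\
    &=I(W_i;Z)+D(P_{W_i}\|\mu)\le (rt+1)K.
  \end{align}
\end{proof}

We will apply this lemma to the vocabularies of long windows. Assume the
hypotheses of Theorem \ref{theoCount}. Fix $\delta>0$ and
$\eta\in(0,1/4)$ such that
\begin{align}
  \label{DeltaEta}
  27\delta<(2-b)\rho-h,
  \qquad
  3\eta\log\card\mathbb{X}\le\delta.
\end{align}
In particular, $27\delta<h$ and $\rho>h/2>7\delta$. For a block length
$k$, put $n:=n_k$ and
\begin{align}
  N&:=e^{(h+\delta)k},
  & r&:=\ceil{2e^{6\delta k}},
  & m&:=\floor{e^{(\rho-7\delta)k}},
  \nonumber\\
  s&:=\eta m,
  & t&:=\ceil{8N/s},
  & \Delta&:=\frac{s}{8rt}.
\end{align}
Then (\ref{CondParam}) holds and $rm=o(n)$. Moreover, since $s\le N$,
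\begin{align}
  \label{LogDelta}
  \log\Delta=(2\rho-h-21\delta)k+O(1).
\end{align}
Let $G$ be the set of strings $v\in\mathbb{X}^k$ with
$P(X_1^k=v)\ge 1/N$. Let $\mu$ be the law of $X_1^m$ on
$\mathcal{W}:=\mathbb{X}^m$, let $S(w)$ be the set of elements of $G$
that are substrings of $w$, and put
\begin{align}
  \mathcal{W}_0:=\klam{w\in\mathbb{X}^m:\mu(w)\le e^{-(h-\delta)m},\
    \card S(w)\ge(1-2\eta)m}.
\end{align}
Define $\mathcal{A}$ as in Lemma \ref{lemBirthday}.
\begin{lemma}
  \label{lemWindows}
  For sufficiently large $k$, we have
  $\mu^r(\mathcal{A})\le e^{-\delta\Delta}$.
\end{lemma}
\begin{proof}
  Fix $C\subset G$ with $\card C\le 2N/r\le e^{(h-5\delta)k}$. Suppose
  that $w\in\mathcal{W}_0$ and $\card(S(w)\setminus C)\le s$. Then
  elements of $C$ occur in $w$ at no fewer than $(1-3\eta)m$ positions.
  Some residue class modulo $k$ contains at least $(1-3\eta)m/k$ of
  these positions. The corresponding occurrences are disjoint, there are
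  at most $m/k$ of them, and they leave at most $3\eta m$ symbols
  uncovered. We can describe $w$ by the residue class, the positions
  used, the elements of $C$ placed there, and the uncovered symbols. For
  large $k$, the number of such strings $w$ is therefore at most
  \begin{align}
    k\,2^{m/k+1}\,e^{(h-5\delta)m}\,(\card\mathbb{X})^{3\eta m}
    \le e^{(h-3\delta)m}.
  \end{align}
  Each has probability at most $e^{-(h-\delta)m}$, so
  (\ref{CondSpread}) holds with $M=2\delta m$. The claim follows from
  Lemma \ref{lemBirthday}, because for large $k$,
  \begin{align}
    \frac{M/4-\log 2}{rt+1}\ge\frac{\delta m}{8rt}\ge\delta\Delta.
  \end{align}
\end{proof}

To prove Theorem \ref{theoCount}, it remains to pass from independent
windows to windows of one sample. We work on the sequence space, with
the shift $T$, where $X_i\circ T=X_{i+1}$. By the
Shannon-McMillan-Breiman theorem, there is a $k_0$ such that the event
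\begin{align}
  \Gamma_0:=\klam{P(X_1^l)\ge e^{-(h+\delta)l}\text{ for all }l\ge k_0}
\end{align}
has probability greater than $1-\eta/2$. Let $\Gamma$ be the event that
for all $l\ge l_0$,
\begin{align}
  \label{Gamma}
  J_l\le l^b,
  \qquad
  P(X_1^l)\le e^{-(h-\delta)l},
  \qquad
  \sum_{i=0}^{l-1}\mathbf{1}_{\Gamma_0}\circ T^i\ge(1-\eta/2)l.
\end{align}
Almost surely, the last two conditions hold for all large $l$. By
(\ref{CondJ}), we can thus fix $l_0$ so that $P(\Gamma)>0$. The event
$\Gamma$ does not depend on $k$. Since $rm=o(n)$, the ergodic theorem
shows that for almost every $\omega$ and all large $k$, at least $rm$
integers $i\in[0,n-m]$ satisfy $T^i\omega\in\Gamma$. Among them we can
choose greedily
\begin{align}
  \label{Positions}
  0\le i_1<\ldots<i_r\le n-m,\qquad i_{j+1}\ge i_j+m.
\end{align}

Suppose that $g(k|X_1^n)\le\Delta$ and consider the windows
$w_j:=X_{i_j+1}^{i_j+m}$. By (\ref{Gamma}), for large $k$ we have
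$\mu(w_j)\le e^{-(h-\delta)m}$, and $w_j$ contains at least
$(1-\eta/2)m-k$ occurrences of elements of $G$. At most $\Delta$ of them
repeat an earlier block. As $\Delta\le\eta m/8$, we obtain
\begin{align}
  \card S(w_j)\ge(1-\eta/2)m-k-\Delta\ge(1-2\eta)m.
\end{align}
Each block shared by two windows contributes to $g(k|X_1^n)$, so any two
of the sets $S(w_j)$ share at most $\Delta$ elements. Thus
$(w_1,\ldots,w_r)\in\mathcal{A}$.

Let $\Phi_k$ be the event that there are positions (\ref{Positions})
whose windows form a tuple in $\mathcal{A}$ and which satisfy
$J_m\circ T^{i_j}\le m^b$ for all $j$. We have shown that almost surely,
for large $k$, inequality $g(k|X_1^n)\le\Delta$ implies $\Phi_k$. Now,
for a fixed $w\in\mathbb{X}^m$, the event
$\{X_{i+1}^{i+m}=w,\ J_m\circ T^i\le m^b\}$ is determined by
$X_{-\infty}^{i+m}$, and by the definition of $J_m$,
\begin{align}
  \label{Domination}
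  P\okra{X_{i+1}^{i+m}=w,\ J_m\circ T^i\le m^b\,\middle|\,X_{-\infty}^i}
  \le \exp(m^b)\mu(w) \text{ a.s.}
\end{align}
Apply (\ref{Domination}) successively for $i=i_r,\ldots,i_1$, and sum
over the tuples in $\mathcal{A}$ and over positions (\ref{Positions}).
By Lemma \ref{lemWindows}, this yields
\begin{align}
  P(\Phi_k)\le n^r\exp(rm^b)\mu^r(\mathcal{A})
  \le\exp\okra{r\log n+rm^b-\delta\Delta}.
\end{align}
We have $r\log n+rm^b=O(e^{(6\delta+b\rho)k})=o(\Delta)$ by
(\ref{DeltaEta}) and (\ref{LogDelta}). Hence
$\sum_k P(\Phi_k)<\infty$. By the Borel-Cantelli lemma,
$g(k|X_1^{n_k})>\Delta$ for all large $k$ almost surely. Letting
$\delta\rightarrow 0$ in (\ref{LogDelta}) proves Theorem
\ref{theoCount}.

Next we verify condition (\ref{CondJ}) in the two cases of interest.
\begin{lemma}
  \label{lemJ}
  A stationary process over a finite alphabet satisfies (\ref{CondJ})
  for every $b>\beta$. If it is weak Bernoulli then it satisfies
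  (\ref{CondJ}) for every $b>0$.
\end{lemma}
\begin{proof}
  The conditional expectation of $J_{m+1}-J_m$ given $X_{-\infty}^m$ is
  a Kullback-Leibler divergence, so $(J_m)$ is a submartingale. Since
  $\sred e^{-J_m}\le 1$, we have $\sred\max\klam{J_m,0}\le I(m)+1$. By
  the Doob inequality,
  \begin{align}
    P\okra{\max_{m\le 2^{l+1}}J_m>2^{lb}}\le 2^{-lb}\okra{I(2^{l+1})+1}.
  \end{align}
  For $b>\beta$ this is summable over $l$, and the Borel-Cantelli lemma
  gives the first claim.

  For a weak Bernoulli process, fix $d$ such that the law of
  $(X_{-\infty}^0,X_{d+1}^\infty)$ and the product of its marginals
  differ by at most $1/2$ on every event. For $m>d$,
  \begin{align}
    J_m\le\log\frac{P(X_{d+1}^m|X_{-\infty}^0)}{P(X_{d+1}^m)}
    -\log P(X_1^d|X_{d+1}^m).
  \end{align}
  Under the product law, the ratio in the first term is a nonnegative
  martingale, so it is almost surely bounded in $m$. Under the true law,
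  it is therefore bounded with probability at least $1/2$. The second
  term converges almost surely to
  $-\log P(X_1^d|X_{d+1}^\infty)<\infty$. Hence $\sup_m J_m<\infty$ with
  positive probability.
\end{proof}

Under the hypotheses of Theorem \ref{theoCount}, we have $2\rho-h>0$, so
$L(X_1^{n_k})\ge k$ for all large $k$ almost surely. Since $L(X_1^n)$ is
nondecreasing in $n$, the lower limit of $L(X_1^n)/\log n$ is at least
$1/\rho$. Letting $\rho$ decrease to $h/(2-b)$, we see that it is at
least $(2-b)/h$. By Lemma \ref{lemJ}, this proves Theorem \ref{theoMain}
for $\beta<1$, whereas the case $\beta=1$ is (\ref{OW}). It also proves
Theorem \ref{theoWB}, because weak Bernoulli processes are ergodic.

\section{Proof of Theorem \ref{theoSharp}}
\label{secSharp}

We will add to an IID process a second track, which is nontrivial only
where a block returns too early. At such places the second track quotes
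nearby symbols, and these tell the two occurrences apart.

Let $(U_i)_{i=-\infty}^\infty$ be uniform IID over $q$ symbols and let
$h=\log q$. Any two blocks of length $k$ at different places, overlapping
or not, are equal with probability $q^{-k}$. Put
\begin{align}
  N_k:=\floor{\exp\okra{\frac{hk}{2-\beta}-\sqrt{k}}},
\end{align}
and fix $k_0$ such that $N_k$ is positive and increasing for $k\ge k_0$.
For these $k$,
\begin{align}
  \label{Nk}
  N_kq^{-k}\le\min\klam{e^{-\sqrt{k}},N_k^{\beta-1}}.
\end{align}
Call an interval $[i+1,i+k]$ with $k\ge k_0$ a \emph{conflict} if
$U_{i+1}^{i+k}=U_{j+1}^{j+k}$ for some $j$ with $0<\abs{i-j}\le N_k$. A
given position lies in a conflict of length $k$ with probability at most
$2kN_kq^{-k}$, which is summable over $k$. Thus, almost surely, we can
define $K(t)$ as the maximal length of a conflict containing $t$, and
$d(t)$ as the least power of two that is at least $K(t)$. If $t$ lies in
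no conflict, we put $K(t)=d(t)=0$. The process is
\begin{align}
  X_t:=(U_t,V_t),\qquad V_t:=U_{t+d(t)}.
\end{align}
It is an invertible stationary coding of $(U_i)$. Hence it is ergodic
and has entropy rate $h$. Clearly, $P(X_1^k=x_1^k)\le q^{-k}$.

\begin{lemma}
  \label{lemNoRepeat}
  Almost surely, $L(X_1^{N_k})<k$ for sufficiently large $k$.
\end{lemma}
\begin{proof}
  Write $n=N_k$. We first discard two events. By (\ref{Nk}), the
  probability that $K(t)>k^3$ for some $1\le t\le n$ is at most
  $q^k\sum_{l>k^3}2le^{-\sqrt{l}}$. The probability that $U_1^n$ contains
  two equal blocks of length $k$ whose starting points differ by at most
  $3k^3$ is at most $3k^3e^{-\sqrt{k}}$. Both bounds are summable over
  $k$.

  Suppose that neither event occurs and that
  $X_{i+1}^{i+k}=X_{j+1}^{j+k}$ for some $0\le i<j\le n-k$. Then
  $j-i>3k^3$ and both intervals are conflicts. So the numbers
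  $d_s:=d(i+s)$ and $d'_s:=d(j+s)$, for $1\le s\le k$, are powers of two
  in the range $[k,2k^3]$. There are $u=O(\log k)$ such powers.

  The sequences $(d_s)$ and $(d'_s)$ have few possible shapes. Indeed,
  a conflict of length at least $k$ that meets $[i+1,i+k]$ contains one
  of the endpoints of this interval. The maximal length of a conflict
  containing both $i+1$ and $i+s$ is nonincreasing in $s$, and that of a
  conflict containing both $i+s$ and $i+k$ is nondecreasing in $s$.
  Hence $(d_s)$ is the maximum of a nonincreasing and a nondecreasing
  sequence with values among the $u$ powers. The same holds for
  $(d'_s)$. So the pair of sequences belongs to a deterministic family
  with at most $(k+1)^{4u}$ members.

  Fix $i$, $j$ with $j-i>3k^3$, and fix a member of this family. The
  corresponding repeat requires that
  \begin{align}
    \label{Equations}
    U_{j+s}=U_{i+s},\qquad U_{j+s+d'_s}=U_{i+s+d_s},\qquad 1\le s\le k.
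  \end{align}
  The $2k$ indices on the left-hand sides are distinct, because
  $d'_s\ge k$ and because different values of $d'_s$ differ by at least
  $k$. They all exceed $j$, whereas the indices on the right-hand sides
  are at most $i+k+2k^3\le j$. Therefore (\ref{Equations}) has
  probability $q^{-2k}$. By (\ref{Nk}), the union over all choices has
  probability at most
  \begin{align}
    N_k^2q^{-2k}(k+1)^{4u}\le\exp\okra{-2\sqrt{k}+O((\log k)^2)}.
  \end{align}
  This is summable too, and the Borel-Cantelli lemma completes the
  proof.
\end{proof}

\begin{lemma}
  \label{lemMemory}
  The Hilberg exponent of $(X_i)_{i=-\infty}^\infty$ is at most $\beta$.
\end{lemma}
\begin{proof}
  We may assume that $\beta<1$. Since $H(U_1^n)=hn$, we have
  \begin{align}
    \label{SumV}
    I(n)=H(V_1^n|U_1^n)\le\sum_{t=1}^n H(V_t|U_1^n).
  \end{align}
  For a large $l$, let $\kappa$ be the greatest $k$ with $N_k+2k\le l$.
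  The block $U_{t-l}^{t+l}$ determines all conflicts of length at most
  $\kappa$ that contain $t$, and it includes $U_t^{t+2\kappa}$. Hence
  $V_t$ equals a fixed function of this block unless $K(t)>\kappa$. We
  have $\kappa=O(\log l)$ and $N_{\kappa+1}\ge l/2$, whereas
  $N_{k+1}/N_k$ tends to a limit greater than one. So (\ref{Nk}) gives
  \begin{align}
    P(K(t)>\kappa)\le\sum_{k>\kappa}2kN_k^{\beta-1}
    =O(l^{\beta-1}\log l).
  \end{align}
  By the Fano inequality,
  $H(V_t|U_{t-l}^{t+l})=O(l^{\beta-1}(\log l)^2)$. Taking
  $l=\min\klam{t-1,n-t}$ in (\ref{SumV}), we obtain
  $I(n)=O(n^\beta(\log n)^3)$.
\end{proof}

Let $\beta'$ be the Hilberg exponent of the constructed process. By
Theorem \ref{theoMain} and Lemma \ref{lemNoRepeat}, almost surely,
\begin{align}
  \frac{2-\beta'}{h}
  \le\liminf_{n\rightarrow\infty}\frac{L(X_1^n)}{\log n}
  \le\limsup_{n\rightarrow\infty}\frac{L(X_1^n)}{\log n}
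  \le\frac{2-\beta}{h}.
\end{align}
Since $\beta'\le\beta$ by Lemma \ref{lemMemory}, all these quantities
are equal. This proves Theorem \ref{theoSharp}.

\section{Proofs of Theorems \ref{theoRange} and \ref{theoBursts}}
\label{secRange}

Both constructions use the Kakutani tower in the following form.
Consider a stationary ergodic sequence of nonempty strings, called
\emph{cells}, indexed by the integers and having a finite mean length
$a$. Weight its law by the length of cell $0$ divided by $a$,
concatenate the cells, and place position $1$ uniformly at random in
cell $0$. The resulting process, the \emph{stationary concatenation}, is
stationary and ergodic. Almost sure properties of the sequence of cells
are preserved by the weighting.

The necessity of the condition in Theorem \ref{theoRange} follows from
Theorem \ref{theoMain}. For the sufficiency, we will insert rare pairs
of long, almost equal strings into the process of Theorem
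\ref{theoSharp}, together with blanks that adjust the entropy rate. The
case $\alpha=1$, $A=(2-\beta)/h$ will be called \emph{critical}. It
needs only the blanks.

Choose $q$ with $h_Y:=\log q\ge 2h$. Let $(Y_t)$ be the process of
Theorem \ref{theoSharp} for $q$ and $\beta$, and let $I_Y$ be its mutual
information (\ref{Beta}). Take a blank symbol $\#$ and an alphabet
$\mathbb{B}=\mathbb{Z}/Q\mathbb{Z}$ with $\log Q\ge h$. We regard these
symbols as distinct from each other and from the values of $Y_t$. For
$j\ge 0$, put $\ell_j:=0$ in the critical case or if $j<j_0$, and
otherwise put
\begin{align}
  \ell_j:=\ceil{A(j\log 2)^\alpha}+2.
\end{align}
Here $j_0$ is so large that $\bar\ell:=\sum_{j\ge 0}2^{-j-1}\ell_j\le 1$.
Define
\begin{align}
  \label{MeanLength}
  a:=\frac{1}{h}\okra{h_Y+\frac{\bar\ell}{2}\log Q}\ge 2.
\end{align}
Using a binary expansion, choose a bounded sequence of integers
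$e_j\ge 0$ such that $\sum_{j\ge 0}2^{-j-1}(1+e_j+\ell_j)=a$. If
$\alpha=1$ and $A>(2-\beta)/h$, we additionally require that
\begin{align}
  \label{Slack}
  \frac{(2-\beta)a}{h_Y}+\frac{4}{\log Q}<A.
\end{align}
This is achieved by taking first $Q$ and then $j_0$ large, since
$a/h_Y\rightarrow 1/h$ as $j_0\rightarrow\infty$.

Let $\xi$ be a uniformly distributed $2$-adic integer, independent of
$(Y_t)$. The \emph{level} of $t\in\mathbb{Z}$ is the greatest $j$ such
that $2^j$ divides $t+\xi$. It equals $j$ with probability $2^{-j-1}$.
If $t$ has level $j$ then $t+\xi$ is congruent to $2^j$ or to
$3\cdot 2^j$ modulo $2^{j+2}$. In the first case, draw a string $F_t$
uniformly from $\mathbb{B}^{\ell_j}$, independently of the other draws
and of the process $Y$. In the second case, let $F_t$ be the string
$F_{t-2^{j+1}}$ with $1$ added to its first and last symbols, if it is
nonempty. We call these two strings, and their cells, \emph{twins}. Cell
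$t$ is the string
\begin{align}
  Y_t\,\#^{e_j}\,F_t.
\end{align}
The cells have mean length $a$. They form a stationary ergodic sequence,
being a factor of the product of an IID process and the ergodic map
$\xi\mapsto\xi+1$. Let $(X_i)$ be their stationary concatenation. By the
\emph{layout} we mean $\xi$ together with the place of position $1$ in
cell $0$. Given the layout, the process $Y$ and the strings $F_t$ have
the laws described above, because the weighting depends only on $\xi$.

An interval of $k\ge 2$ positions meets at most $k$ cells. So it meets
at most one cell whose level $j$ satisfies $2^j\ge k$. Call this cell
\emph{large}. Let $\tau$ be the number of $Y$-symbols in the interval.
Let $y$ be the number of its $\mathbb{B}$-symbols that belong to the
large cell, with $y=0$ if there is no such cell. Let $z$ be the number
of all its $\mathbb{B}$-symbols, where corresponding symbols of twins
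are counted once. These three numbers are determined by the layout.
Write $\Lambda(k):=(\log k)^{\alpha+1}$.
\begin{lemma}
  \label{lemComposition}
  Uniformly over all layouts and all intervals of length $k$,
  \begin{align}
    \label{Composition}
    k=a\tau+y+O(\Lambda(k)),
    \qquad
    z=\frac{\bar\ell}{2}\tau+y+O(\Lambda(k)).
  \end{align}
\end{lemma}
\begin{proof}
  The interval meets $\tau+O(1)$ consecutive cells. Fix $j$ with
  $2^j<k$. The indices of level $j$ form an arithmetic progression with
  difference $2^{j+1}$, which splits into consecutive pairs of twins. So
  the interval meets $\tau 2^{-j-1}+O(1)$ cells of level $j$, and all
  but $O(1)$ of them lie entirely in it together with their twins. Thus
  level $j$ contributes $\tau 2^{-j-1}(1+e_j+\ell_j)$ to $k$ and
  $\tau 2^{-j-2}\ell_j$ to $z$, with errors $O((\log k)^\alpha)$. There
  are $O(\log k)$ such levels. Since $\tau\le k$, extending the two sums
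  to all $j$ changes them by $O((\log k)^\alpha)$. Finally, the large
  cell contributes $y+O(1)$ to $k$ and $y$ to $z$.
\end{proof}

\begin{lemma}
  \label{lemEntropies}
  The process $(X_i)$ has Hilberg exponent $\beta$, and
  $H_\gamma(k)/k\rightarrow h$ for all $\gamma\in[1,\infty]$.
\end{lemma}
\begin{proof}
  Consider the interval $[1,k]$. By (\ref{MeanLength}) and
  (\ref{Composition}),
  \begin{align}
    \label{Fresh}
    \tau h_Y+z\log Q=hk+y(\log Q-h)+O(\Lambda(k)).
  \end{align}
  Given the layout, each value of $X_1^k$ has probability at most
  $q^{-\tau}Q^{-z}$. As $\log Q\ge h$, we obtain
  $H_\infty(k)\ge hk-O(\Lambda(k))$.

  The entropy of $X_1^k$ given a particular layout equals
  $\tau h_Y+I_Y(\tau)+z\log Q$. By stationarity,
  \begin{align}
    \label{MeanY}
    \sred y=\frac{k}{a}\sum_{j:\,2^j\ge k}2^{-j-1}\ell_j=O(\Lambda(k)).
  \end{align}
  The conditional law of $X_1^k$ depends on the layout only through the
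  following data: $\xi$ modulo $2^{\ceil{\log_2 k}+1}$, the place of
  position $1$ in cell $0$ if that cell is not large, and the numbers of
  symbols of each of the three kinds that the large cell contributes to
  the interval. These data take $k^{O(1)}$ values. Hence the mutual
  information between $X_1^k$ and the layout is $O(\log k)$, and
  (\ref{Fresh}) gives
  \begin{align}
    \label{HX}
    H(k)=hk+\sred I_Y(\tau)+O(\Lambda(k)).
  \end{align}
  We always have $\tau\le k$. By (\ref{Composition}) and (\ref{MeanY}),
  we have $\tau\ge k/(2a)$ with probability tending to one. So for large
  $k$,
  \begin{align}
    \tfrac{1}{2}I_Y(\floor{k/(2a)})\le\sred I_Y(\tau)\le I_Y(k)=o(k).
  \end{align}
  By (\ref{HX}), the entropy rate is $h$ and the Hilberg exponent is
  $\beta$. The remaining claim follows from
  $H_\infty(k)\le H_\gamma(k)\le H(k)$.
\end{proof}

It remains to prove (\ref{Range}). In the critical case, the lower bound
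is given by Theorem \ref{theoMain}. In the other cases, we note that by
the ergodic theorem $X_1^n$ eventually contains at least $n/(2a)$ entire
cells. Among them there are twins of a level $j=\log_2 n-O(1)$. Hence
$L(X_1^n)\ge\ell_j-2\ge(A-o(1))(\log n)^\alpha$ almost surely.

For the upper bound, observe that $X_1^n$ lies within cells
$0,\ldots,n$. By the Borel-Cantelli lemma, their levels are almost
surely at most $(1+o(1))\log_2 n$, so
\begin{align}
  \label{LengthF}
  \max_{0\le t\le n}\abs{F_t}\le(A+o(1))(\log n)^\alpha.
\end{align}
Take two occurrences in $X_1^n$ of a string of length $k=L(X_1^n)$, and
let $\tau$ and $y$ refer to the first one. The $Y$-symbols of the two
occurrences form a repeat in $Y_0^n$. Thus $\tau\le L(Y_0^n)$, and by
Theorem \ref{theoSharp} and (\ref{Composition}), almost surely,
\begin{align}
  \label{UpperK}
  (1-o(1))k\le\frac{(2-\beta)a}{h_Y}\log n+y+o(\log n).
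\end{align}
In the critical case this suffices, since $y=0$ and $a/h_Y=1/h$. For
$\alpha>1$ it suffices too, since $y$ is bounded by (\ref{LengthF}).

Finally, let $\alpha=1$ and $A>(2-\beta)/h$. If $y>0$ then the $y$
symbols form a segment of some $F_t$, which is matched in the second
occurrence with a segment of some $F_{t'}$. Suppose first that these are
corresponding segments of twins. Twins differ in their first and last
symbols, so the whole first occurrence lies inside $F_t$, and $k$ is
bounded by (\ref{LengthF}). Any other two segments at different places
come either from independent strings or from different offsets of one
uniformly drawn string, up to adding fixed constants. Given the layout,
two such segments of length $y_n:=\ceil{4\log n/\log Q}$ are equal with
probability $Q^{-y_n}\le n^{-4}$. There are at most $n^2$ such pairs in
$X_1^n$. By the Borel-Cantelli lemma, outside the case of twins we
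eventually have $y<y_n$. Then (\ref{UpperK}) and (\ref{Slack}) give
$k\le A\log n$ for large $n$. This completes the proof of Theorem
\ref{theoRange}.

For Theorem \ref{theoBursts}, we take IID cells of another form. A cell
has level $j\ge 0$ with probability $p_j$ proportional to
$2^{-j}(j+1)^{-3}$. A cell of level $0$ is a single fair bit. A cell of
level $j\ge 1$ consists of $2^j$ pieces, each made of $j$ blanks followed
by $j$ fair bits. All bits are independent. The mean length $a$ of a
cell is finite. The stationary concatenation $(X_i)$ is a function of a
stationary irreducible aperiodic Markov chain with countably many states,
namely the current cell and the place in it. Such a chain is absolutely
regular \cite[Theorem 3.2]{Bradley05}, so $(X_i)$ is weak Bernoulli.
Since $P(X_1^k=\#^k)\ge 2^kp_k/a$, for each $\gamma>1$ we have
\begin{align}
  H_\gamma(k)\le\frac{\gamma}{\gamma-1}H_\infty(k)=O(\log k).
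\end{align}

On the other hand, $\sum_j 2^jp_j<\infty$. So by the Borel-Cantelli
lemma, almost surely for large $n$, cells $0,\ldots,n$ have levels at
most $\log_2 n$. Condition on the levels and on the place of position
$1$, assuming that this bound holds. Every interval of length $k$ in
$[1,n]$ then contains at least $(k-\log_2 n)/2$ bits. Revealing the bits
from left to right, we see that two different such intervals carry the
same string with probability at most $2^{-(k-\log_2 n)/2}$. For
$k=\ceil{9\log_2 n}$, this is at most $n^{-4}$. A union bound over the
pairs of intervals and the Borel-Cantelli lemma yield
$L(X_1^n)=O(\log n)$ almost surely, which proves Theorem
\ref{theoBursts}.

\begin{thebibliography}{99}

\bibitem{Debowski15d}
{\L}.~D\k{e}bowski, ``Hilberg exponents: New measures of long memory in
the process,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, 2015.
arXiv:1403.1757.

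\bibitem{TakahiraOthers16}
R.~Takahira, K.~Tanaka-Ishii, and {\L}.~D\k{e}bowski, ``Entropy rate
estimates for natural language---a new extrapolation of compressed
large-scale corpora,'' \emph{Entropy}, vol.~18, article 364, 2016.

\bibitem{Hilberg90}
W.~Hilberg, ``Der bekannte Grenzwert der redundanzfreien Information in
Texten---eine Fehlinterpretation der Shannonschen Experimente?''
\emph{Frequenz}, vol.~44, pp. 243--248, 1990.

\bibitem{Debowski15f}
{\L}.~D\k{e}bowski, ``Maximal repetitions in written texts: Finite
energy hypothesis vs. strong Hilberg conjecture,'' \emph{Entropy},
vol.~17, pp. 5903--5919, 2015.

\bibitem{Debowski18}
{\L}.~D\k{e}bowski, ``Maximal repetition and zero entropy rate,''
\emph{IEEE Trans. Inform. Theory}, vol.~64, 2018. arXiv:1609.04683.

\bibitem{OrnsteinWeiss93}
D.~S. Ornstein and B.~Weiss, ``Entropy and data compression schemes,''
\emph{IEEE Trans. Inform. Theory}, vol.~39, pp. 78--83, 1993.

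\bibitem{Shields92}
P.~C. Shields, ``String matching: The ergodic case,'' \emph{Ann.
Probab.}, vol.~20, pp. 1199--1203, 1992.

\bibitem{ArratiaWaterman85}
R.~Arratia and M.~S. Waterman, ``An Erd\H{o}s-R\'enyi law with shifts,''
\emph{Adv. Math.}, vol.~55, pp. 13--23, 1985.

\bibitem{Szpankowski93}
W.~Szpankowski, ``Asymptotic properties of data compression and suffix
trees,'' \emph{IEEE Trans. Inform. Theory}, vol.~39, pp. 1647--1659,
1993.

\bibitem{ColletGiardinaRedig09}
P.~Collet, C.~Giardin\`a, and F.~Redig, ``Matching with shift for
one-dimensional Gibbs measures,'' \emph{Ann. Appl. Probab.}, vol.~19,
pp. 1581--1602, 2009.

\bibitem{Zhao23}
B.~Zhao, ``Closest distance between iterates of typical points,'' 2023.
arXiv:2306.01628.

\bibitem{Shaabanian26}
S.~Shaabanian, ``Almost sure asymptotics of the longest common
substring,'' 2026. arXiv:2612.01436.

\bibitem{BarrosLiaoRousseau19}
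V.~Barros, L.~Liao, and J.~Rousseau, ``On the shortest distance between
orbits and the longest common substring problem,'' \emph{Adv. Math.},
vol.~344, pp. 311--339, 2019.

\bibitem{Debowski23}
{\L}.~D\k{e}bowski, ``Repetition and recurrence times: Dual statements
and summable mixing rates,'' 2023. arXiv:2306.14703.

\bibitem{Debowski11}
{\L}.~D\k{e}bowski, ``On the vocabulary of grammar-based codes and the
logical consistency of texts,'' \emph{IEEE Trans. Inform. Theory},
vol.~57, 2011. arXiv:0810.3125.

\bibitem{Shields96}
P.~C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}.
American Mathematical Society, 1996.

\bibitem{BabaiFranklSimon86}
L.~Babai, P.~Frankl, and J.~Simon, ``Complexity classes in communication
complexity theory,'' in \emph{Proc. 27th Annual Symposium on Foundations
of Computer Science}, 1986, pp. 337--347.

\bibitem{BotteschGavinskyKlauck15}
R.~C. Bottesch, D.~Gavinsky, and H.~Klauck, ``Correlation in hard
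distributions in communication complexity,'' 2015. arXiv:1508.05189.

\bibitem{HunterOthers26}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, ``Communication
complexity of disjointness under product distributions,'' 2026.
arXiv:2603.19490.

\bibitem{MartonShields95}
K.~Marton and P.~C. Shields, ``Almost-sure waiting time results for weak
and very weak Bernoulli processes,'' \emph{Ergodic Theory Dynam.
Systems}, vol.~15, pp. 951--960, 1995.

\bibitem{DownarowiczLacroix11}
T.~Downarowicz and Y.~Lacroix, ``The law of series,'' \emph{Ergodic
Theory Dynam. Systems}, vol.~31, 2011. arXiv:0810.4504.

\bibitem{Beck84}
J.~Beck, ``An application of Lov\'asz local lemma: There exists an
infinite 01-sequence containing no near identical intervals,'' in
\emph{Finite and Infinite Sets}, Colloq. Math. Soc. J\'anos Bolyai,
vol.~37. North-Holland, 1984, pp. 103--107.

\bibitem{Bradley05}
R.~C. Bradley, ``Basic properties of strong mixing conditions. A survey
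and some open questions,'' \emph{Probab. Surveys}, vol.~2, pp. 107--144,
2005.

\end{thebibliography}

\end{document}
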